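\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{exa}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HR}{\widetilde{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\La}{{\textstyle\bigwedge}}
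\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Merkurjev's spectral sequence for toric varieties]
{The second page of Merkurjev's spectral sequence for arbitrary smooth toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to all smooth toric varieties Baggio's formula for the $E^2$ terms of Merkurjev's spectral sequence. The extended formula holds up to a Todd denominator, which is optimal in every dimension and every column. It is exact at each prime larger than the dimension of the singular locus of the fan, and it can fail at each of the other primes. Under Baggio's hypotheses we also determine the equivariant Grothendieck group as a module over the representation ring.
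\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X=X(\Delta)$ be a smooth toric variety of dimension $n\ge1$ over a field $k$, with torus $T$. This paper is about the second page of Merkurjev's spectral sequence (\cite{mer})
\[
E^2_{pq}=\Tor^{RT}_p(K^T_q(X),\Z)\Longrightarrow K_{p+q}(X).
\]
By the work of Vezzosi and Vistoli (\cite{vevi}), the whole page is determined by the row $q=0$ and by $K_*(k)$.

Baggio computed this row for $p>0$, under two hypotheses on the fan and on its simplicial complex $S_\Delta$:
\begin{itemize}
\item[B1.] every maximal cone has dimension $n$;
\item[B2.] the link of every nonzero cone has no reduced integral homology below its dimension.
\end{itemize}
His result (\cite[Theorem 4.5]{bag}) is
\begin{equation}\label{baggio}
\Tor^{RT}_p(K_0^T(X),\Z)\cong\bigoplus_{i}\HR^{i-p-1}\bigl(S_\Delta,\Z^{\binom ni}\bigr).
\end{equation}

Our aim is to remove B1, B2 and the restriction $p>0$. The complex $S_\Delta$ then no longer determines the answer, and the constant coefficients in \eqref{baggio} have to be replaced by the sheaves $\cW^i$ on $\Delta$ with stalks $\La^i\sigma^\perp$. Write $A\sim_cB$ if there are homomorphisms $A\to B$ and $B\to A$ both of whose composites are multiplication by $c$. We prove (Theorem \ref{main}) that for \emph{every} regular fan and every $p\ge0$,
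\begin{equation}\label{formula}
\Tor^{RT}_p(K_0^T(X),\Z)\ \sim_c\ \bigoplus_{i=p}^nH^{i-p}(\Delta,\cW^i),
\end{equation}
with either of the following values of $c$.
\begin{itemize}
\item[(a)] The Todd denominator $\mu(n-p-2)$, where $\mu(r)=\prod_{\ell\text{ prime}}\ell^{\lfloor r/(\ell-1)\rfloor}$, and $\mu(r)=1$ for $r<0$. For all $n$ and $p$, this is the least integer that works for all fans (Proposition \ref{sharp}).
\item[(b)] An explicit integer $\nu(d)$, whose prime factors are the primes $\ell\le d$. Here $d$ is the dimension of the singular locus of $|\Delta|$, by which we mean the set of points with nonzero local homology in some degree $<n$. None of these primes can be omitted, even if B1 is assumed (Proposition \ref{sharp2}).
\end{itemize}
Thus \eqref{formula} is an isomorphism for all fans with a given $d$ if and only if $d\le1$. Baggio's hypotheses give $d=0$, and in that case \eqref{formula} reduces to \eqref{baggio} for $p>0$. We do not determine the least constant depending on $d$ alone. It is a multiple of $\mu(d-1)$ and a divisor of $\mu(d-1)\mu(d)$.

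In Section 4 we return to B1 and B2 and compute the module itself. Theorem \ref{module} gives an isomorphism of $RT$-modules
\[
K_0^T(X)\cong RT^{\,r}\oplus\bigoplus_{j=0}^{n-2}\Omega^{j+1}\bigl(\HR^j(S_\Delta,\Z)\bigr),
\]
where the $\Omega^{j+1}$ are Koszul syzygy modules and $r$ is explicit. This yields the Tor groups with coefficients in any $RT$-module. It also yields the group $K_0(X)$, for which \cite{bag} gives only a bound on the rank.

The groups on the right of \eqref{formula} are familiar. For $p=0$ they form the Chow ring, and by a theorem of Franz (\cite{fra}) their sum over all $p$ is the integral cohomology of the complex toric variety. Over $\Q$ the comparison is given by the Chern character; see Totaro's computation of the rational homotopy K-theory of toric varieties, presented in \cite{gub}. What is new in \eqref{formula} is the control of the torsion. In another direction, Haesemeyer and Weibel (\cite{hw}) write the spectrum $K(X)$ as the smash product of $K(k)$ with a spectrum depending only on the fan, which they compute for complete $X$. The dimension of the singular locus was used to study face rings by Miller, Novik and Swartz (\cite{mns}), and sheaves of exterior algebras on Buchsbaum complexes were studied by Ayzenberg (\cite{ayz}). Theorem \ref{module} is a global and integral analogue of Goto's structure theorem for maximal Buchsbaum modules over a regular local ring (\cite{goto}).

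We take from \cite{bag} the Koszul complex of sheaves on the fan and its filtration by subfans. To these we add a Chern character defined on the complex itself. Its denominators are those of Adams' integrality theorem (\cite{ada}), and we clear them by Dwork's device of adjoining an $(\ell-1)$-th root of $\ell$. The bound (b) comes from shrinking the complex, over the singular locus, to polynomial degrees at most $d$.

\section{Preliminaries on fan spaces and Koszul complexes}

\subsection{Notation}
Throughout, $\Delta$ is a regular fan in $N_\R\cong\R^n$, and $M$ is the lattice dual to $N$. We put $R=RT=\Z[M]$ and $K=K_0^T(X)$, and we let $I\subset R$ be the augmentation ideal. The primitive generator of a ray $\rho$ is $v_\rho$, the annihilator of $\sigma$ in $M$ is $\sigma^\perp$, and $f_i$ is the number of cones of dimension $i$. We write $\tau\prec\sigma$ if $\tau$ is a face of $\sigma$, possibly equal to $\sigma$.

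Cones are identified with faces of $S_\Delta$. The zero cone is the empty face, and its link is $S_\Delta$. The link of a maximal cone has $\HR_{-1}=\Z$. Complexes are indexed homologically, so that $H^j$ lies in degree $-j$.

\subsection{Sheaves on a fan}
The open sets of $\Delta$ are its subfans. A sheaf $\cF$ is given by its stalks $\cF_\sigma$ and by compatible maps $\cF_\sigma\to\cF_\tau$ for $\tau\prec\sigma$ (see \cite[\S4.1]{bag}). Its cohomology is that of the usual finite complex $\RG(\cF)$ whose $j$-th term is the sum of the groups $\cF_{\sigma_0}$ over the strictly increasing chains $\sigma_0\prec\dots\prec\sigma_j$. For a complex of sheaves we put $\HH_p(\cF)=H_p(\RG(\cF))$. If $\Theta$ is a subfan, $\cF_\Theta\subset\cF$ denotes the extension by zero of $\cF|_\Theta$.

Let $G(\sigma)$ be the sheaf with stalk $G$ at $\sigma$ and zero elsewhere. The chains starting at $\sigma$ are the simplexes of the barycentric subdivision of $\lk\sigma$. Hence
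\begin{equation}\label{simple}
\RG(G(\sigma))=L_\sigma\otimes G,\qquad H^{j}(L_\sigma\otimes G)=\HR^{j-1}(\lk\sigma,G),
\end{equation}
where $L_\sigma$ is the augmented cochain complex of this subdivision, shifted by one.

Let $\Z_{\le\tau}$ be the sheaf which is constant with stalk $\Z$ on the faces of $\tau$, and zero elsewhere. Define $\Z_{\ge\tau}$ likewise, using the cones that contain $\tau$. Then
\[
\Hom(\Z_{\le\tau},\cF)=\cF_\tau,\qquad\Hom(\cF,\Z_{\ge\tau})=\Hom(\cF_\tau,\Z).
\]

\begin{lemma}\label{ext}
Let $\cF$ be a sheaf with free stalks on a fan whose cones have dimension at most $d$. Then $\Ext^j(\cF,-)=0$ for $j>d$, and $\Ext^j(\cF,\Z_{\ge\tau})=0$ for $j>0$. In particular $\Z_{\ge\tau}$ is acyclic.
\end{lemma}

\begin{proof}
The projective sheaf $\bigoplus_\tau\cF_\tau\otimes\Z_{\le\tau}$ surjects onto $\cF$, and the kernel has free stalks. If $\cF$ vanishes on the cones of dimension $>e$, the kernel vanishes on those of dimension $>e-1$. So $\cF$ has a projective resolution of length at most $d$. The stalks of this resolution are split exact, which gives the second assertion. For the last one, take $\cF$ constant.
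\end{proof}

\subsection{Two Koszul complexes}\label{koszul}
Consider the sheaves of rings with stalks
\begin{align*}
\cA_\sigma&=\Z[M/\sigma^\perp]=\Z[x_\rho^{\pm1}:\rho\prec\sigma],\\
\cS_\sigma&=\Sym(M/\sigma^\perp)=\Z[y_\rho:\rho\prec\sigma].
\end{align*}
Restriction to a face not containing the ray $\rho$ sends $x_\rho$ to $1$ and $y_\rho$ to $0$.

By \cite[Theorem 6.2, Proposition 6.4]{vevi} we have $\Gamma(\cA)=K$ and $K^T_q(X)=K\otimes K_q(k)$. Moreover $K$ is the quotient of $\Z[x_\rho^{\pm1}]$ by the products $\prod(x_\rho-1)$ over the non-faces of $S_\Delta$. The sheaf $\cA$ is flabby (\cite[Lemma 4.4]{bag}). The $R$-module $K$ has rank $f_n$, because $\cA_\sigma$ is a torsion module when $\dim\sigma<n$.

The monomials decompose each graded piece $\cS^s$ into a finite sum of sheaves $\Z_{\ge\tau}$. So $\cS$ is acyclic, and $\Gamma(\cS)$ is the Stanley--Reisner ring $\Z[S_\Delta]$.

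Fix a basis $m_1,\dots,m_n$ of $M$. Let $\xi_j\in\La^1M$ and $\chi_j\in R$ correspond to $m_j$. Then $\chi_j$ acts on $\cA$ as $\prod_\rho x_\rho^{\langle m_j,v_\rho\rangle}$. Put $\theta_j=\sum_\rho\langle m_j,v_\rho\rangle y_\rho$. We say that $\La^aM\otimes\cS^s$ has \emph{degree} $a$, \emph{polynomial degree} $s$ and \emph{weight} $a+s$.

The Koszul differential $\partial_0\xi_j=\theta_j$ on $\La M\otimes\cS$ preserves the weight. In weight $i$ it gives a resolution
\begin{equation}\label{strand}
0\to\cW^i\to\La^iM\otimes\cS^0\to\La^{i-1}M\otimes\cS^1\to\dots\to\cS^i\to0
\end{equation}
of the sheaf $\cW^i$ with stalks $\La^i\sigma^\perp$. Exactness at $\sigma$ follows from a splitting $M\cong\sigma^\perp\oplus M/\sigma^\perp$. For $i>n$ we have $\cW^i=0$.

Let $\cC$ be the quotient of the algebra $\La M\otimes\cS$ by its part of weight $>n$. Put $C=\Gamma(\cC)$, a free abelian group of finite rank, and $\cG=(\cC,\partial_0)$. The right hand side of \eqref{formula} is then
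\begin{equation}\label{W}
W_p:=\bigoplus_iH^{i-p}(\Delta,\cW^i)=\HH_p(\cG)=H_p(C,\partial_0)=\Tor_p^{\Sym M}(\Z[S_\Delta],\Z).
\end{equation}

The algebra $\cC$ has a second differential, the $\cS$-linear derivation given by
\[
\partial\xi_j=\prod_\rho(1+y_\rho)^{\langle m_j,v_\rho\rangle}-1 .
\]
The difference $\partial-\partial_0$ strictly raises the weight. Put $\cK=(\cC,\partial)$.

\begin{lemma}\label{trunc}
The Koszul complex $\La M\otimes\cA$ of the elements $\chi_j-1$ is quasi-isomorphic to $\cK$. Hence $\Tor_p^R(K,\Z)=\HH_p(\cK)=H_p(C,\partial)$.
\end{lemma}

\begin{proof}
Let $\cJ=I\cA$, the ideal generated by the $x_\rho-1$. For $w>n$ consider the subcomplex $\cB^w=\bigoplus_a\La^aM\otimes\cJ^{w-a}$. The substitution $x_\rho=1+y_\rho$ identifies the quotient by $\cB^{n+1}$ with $\cK$. So we must show that $\cB^{n+1}$ is exact at every cone $\sigma$, which follows from a classical argument of Serre.

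Each quotient $\cB^w/\cB^{w+1}$ is exact by \eqref{strand}. Therefore $H_*(\cB^w_\sigma)\to H_*(\cB^{n+1}_\sigma)$ is bijective for all $w>n$. The target is a finite $\cA_\sigma$-module supported on the zero set of $\cJ_\sigma$, so it is killed by a power of $\cJ_\sigma$. By the Artin--Rees lemma the map is zero for large $w$.
\end{proof}

\subsection{Isomorphisms up to an integer}\label{upto}
The relation $\sim_c$ is preserved by direct sums and by additive functors, for instance by passing to torsion subgroups. It gives an isomorphism after inverting $c$. If $A\sim_cB$ and both groups are finite, the exponent of $A$ divides $c$ times the exponent of $B$.

Clearly $\Z\sim_c\Z$. If $0\le a-b\le v_\ell(c)$, then $\Z/\ell^a\sim_c\Z/\ell^b$, by means of the projection in one direction and multiplication by $c$ in the other. So two finitely generated groups of equal rank are related by $\sim_c$ as soon as, for every prime $\ell$, their $\ell$-primary parts can be written as $\bigoplus_j\Z/\ell^{a_j}$ and $\bigoplus_j\Z/\ell^{b_j}$, with $a_j,b_j\ge0$ and $|a_j-b_j|\le v_\ell(c)$.

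\section{Reduction to the singular cones of $\Delta$}

\begin{defin}
The \emph{defect} of a cone $\sigma$ is
\[
\delta(\sigma)=\max\{\,n-\dim\sigma-1-j\mid\HR_j(\lk\sigma,\Z)\ne0\,\},
\]
or $-\infty$ if the link is acyclic. For $p\ge0$, let $d_p$ be the largest dimension of a cone of defect $>p$, or $0$ if there is no such cone.
\end{defin}

At a point in the relative interior of $\sigma$, the local homology of $|\Delta|$ in degree $m$ is $\HR_{m-\dim\sigma-1}(\lk\sigma)$. So $d_p$ is the dimension of the set of points with nonzero local homology in some degree $<n-p$, the empty set being given dimension $0$. It depends only on $n$ and on the topology of the support. We have $d_0\ge d_1\ge\cdots$, and $d_0$ is the number $d$ of the Introduction. Under B1 and B2 every nonzero cone has defect $\le0$.

We say that a complex of modules has \emph{amplitude $\le p$} if it is quasi-isomorphic to a bounded complex of finite free modules which vanishes in degrees $>p$. By the mapping cone construction, this property is stable under extensions.

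\begin{lemma}\label{reduce}
Let $\Theta$ be a subfan, possibly empty, containing all cones of defect $>p$. Let $\cF$ be $\cK$ or $\cG$.
\begin{itemize}
\item[(i)] The complexes $\RG(\cA/\cA_\Theta)$ and $\RG(\cF/\cF_\Theta)$ have amplitude $\le p$, over $R$ and over $\Z$ respectively.
\item[(ii)] The map $\HH_a(\cF_\Theta)\to\HH_a(\cF)$ is bijective for $a>p$, and injective with free cokernel for $a=p$.
\end{itemize}
\end{lemma}

\begin{proof}
Add the missing cones to $\Theta$ one at a time, in order of dimension. By \eqref{simple}, the complexes in (i) are iterated extensions of the complexes $L_\sigma\otimes\cA_\sigma$, respectively $L_\sigma\otimes\cF_\sigma$, with $\sigma\notin\Theta$.

For such a cone, the augmented chain complex of $\lk\sigma$ is homotopy equivalent to a finite free complex in degrees $\ge n-\dim\sigma-1-p$. Dualizing, we find that $L_\sigma$ has amplitude $\le p-(n-\dim\sigma)$. The module $\cA_\sigma$ is the quotient of $R$ by a regular sequence of length $n-\dim\sigma$, so it has amplitude $\le n-\dim\sigma$. The same bound holds for $\cK_\sigma$ by Lemma \ref{trunc}, and for $\cG_\sigma$ by \eqref{strand}. This proves (i).

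It follows that $\HH_a(\cF/\cF_\Theta)$ vanishes for $a>p$ and is free for $a=p$. The long exact sequence gives (ii).
\end{proof}

\begin{oss}
Suppose that $p>0$ and that all nonzero cones have defect $<p$. Apply the lemma to $\Theta=\{0\}$, with $p-1$ in place of $p$. At the zero cone both $\cK$ and $\cG$ have stalk $\La M$, with zero differential. So both sides of \eqref{formula} are isomorphic to $\bigoplus_i\HR^{i-p-1}(S_\Delta,\La^iM)$. This is in essence Baggio's proof of \eqref{baggio}.
\end{oss}

\section{Computing $\Tor^{RT}_p(K^T_q(X),\Z)$ for an arbitrary regular fan}

\subsection{The row $q=0$}
The Todd denominators $\mu(0),\mu(1),\dots$ are $1,2,12,24,720,\dots$. From the definition and from Legendre's formula we have
\begin{equation}\label{todd}
\mu(r)\mu(r')\mid\mu(r+r'),\qquad(r+1)!\mid\mu(r)\qquad(r,r'\ge0).
\end{equation}
We also put
\[
\nu(d)=\prod_{\ell\le d,\ \ell\text{ prime}}\ell^{\lfloor\frac{d-1}{\ell-1}\rfloor+\lfloor\frac{d}{\ell-1}\rfloor},
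\]
so that $\nu(0)=\nu(1)=1$.

\begin{teo}\label{main}
Let $X=X(\Delta)$ be any smooth toric variety of dimension $n$, and let $p\ge0$. Then
\[
\Tor^{RT}_p(K_0^T(X),\Z)\ \sim_c\ \bigoplus_{i=p}^nH^{i-p}(\Delta,\cW^i)
\]
holds both for $c=\mu(n-p-2)$ and for $c=\nu(d_p)$. In particular the two groups are isomorphic if $d_p\le1$, and they are always isomorphic after inverting $d_p!$.
\end{teo}

\begin{proof}
The first bound is proved in Steps 1--3, and the second in Steps 4 and 5.

\emph{Step 1: the Chern character.}
Call an endomorphism of $\cC\otimes\Q$ \emph{admissible} if it preserves the degree and has the form $1+\sum_{r\ge1}\Phi_r$, where $\Phi_r$ raises the weight by $r$ and $\mu(r)\Phi_r$ maps $\cC$ to $\cC$. By \eqref{todd}, the admissible endomorphisms form a group.

Define an endomorphism $\ch$ of the sheaf of algebras $\cC\otimes\Q$ by
\[
\ch(y_\rho)=e^{y_\rho}-1=y_\rho\sum_{r\ge0}\frac{y_\rho^r}{(r+1)!},\qquad
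\ch(\xi_j)=\xi_j\sum_{r\ge0}\frac{\theta_j^r}{(r+1)!}.
\]
It is admissible, again by \eqref{todd}. Both $\ch(\partial\xi_j)$ and $\partial_0\ch(\xi_j)$ equal $e^{\theta_j}-1$, and both differentials kill $\cS$. Therefore
\begin{equation}\label{inter}
\ch\circ\,\partial=\partial_0\circ\ch .
\end{equation}
In particular $\Tor_p^R(K,\Z)$ and $W_p$ have the same rank.

\emph{Step 2: the top weight splits off.}
The part $\cC^{(n)}$ of weight $n$ is a subcomplex of both $\cK$ and $\cG$, and the two differentials agree on it. It is a direct summand of $\cG$. We claim that it is also a direct summand of $\cK$ in the derived category. By \eqref{strand}, its only homology sheaf is $\cW^n=\Z(0)$, in degree $n$, and this maps isomorphically to the $n$-th homology sheaf of $\cK$. So it suffices to find a morphism from $\cK$ to $\Z(0)$, placed in degree $n$, which is an isomorphism on $n$-th homology.

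The singular chain complex $C_*(M_\R)$ is a free resolution of $\Z$ over $R$. By Lemma \ref{trunc}, $\cK$ is quasi-isomorphic to $\cA\otimes_RC_*(M_\R)$, whose stalk at $\sigma$ is $C_*(M_\R/\sigma^\perp)$. The compact torus $\TT_\sigma=(\sigma^\perp\otimes\R)/\sigma^\perp$ is a deformation retract of $M_\R/\sigma^\perp$, and the restriction maps send $\TT_\sigma$ into $\TT_\tau$ for $\tau\prec\sigma$. Hence $\cK$ is quasi-isomorphic to the complex of sheaves $\sigma\mapsto C_*(\TT_\sigma)$.

Choose a point $z\in\TT_0$ outside the finitely many proper subtori $\TT_\sigma$, $\sigma\ne0$. The projection $C_*(\TT_0)\to C_*(\TT_0,\TT_0\smallsetminus z)$ kills their chains. So it defines a morphism to a complex of sheaves supported at the zero cone, whose homology is $\Z(0)$ in degree $n$. This morphism has the required property.

Put $C'=C/\Gamma(\cC^{(n)})$. By the claim, the first bound will follow from
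\begin{equation}\label{goal}
H_p(C',\partial)\sim_{\mu(e)}H_p(C',\partial_0),\qquad e=n-p-2 .
\end{equation}

\emph{Step 3: elementary divisors.}
The two groups in \eqref{goal} have the same rank, by \eqref{inter}. Their torsion subgroups are those of the cokernels of $\partial$ and $\partial_0\colon C'_{p+1}\to C'_p$. If $e<0$, then $C'_{p+1}=0$ and we are done.

Let $e\ge0$. The weights of $C'_{p+1}$ lie between $p+1$ and $n-1$. Both maps land in the direct summand of $C'_p$ whose weights lie in the same range. Let $A$ and $A_0$ be the matrices of $\partial$ and $\partial_0$, as maps to this summand.

Fix a prime $\ell$, and let $O=\Z_\ell[\lambda]$, where $\lambda^{\ell-1}=\ell$. This is a discrete valuation ring with uniformizer $\lambda$. Let $U$ act on weight $w$ as multiplication by $\lambda^{w-p-1}$. Then
\[
U\ch U^{-1}=1+\sum_{r\ge1}\lambda^r\ch_r
\]
has entries in $O$, because $\mu(r)$ divides $\lambda^r$ in $O$. It is unipotent, hence invertible over $O$. Since $U$ commutes with $\partial_0$, equation \eqref{inter} shows that $A'=UAU^{-1}$ and $A_0$ are equivalent matrices over $O$.

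List the nonzero elementary divisors of a matrix in order of divisibility. Recall that the $j$-th elementary divisor of a matrix divides that of its product, on either side, with any matrix over $O$. On the source and the target of $A$, both $U$ and $\lambda^eU^{-1}$ have entries in $O$. So multiplication by $U$, on either side, raises the $\lambda$-adic valuation of each elementary divisor by an amount between $0$ and $e$.

Now $UA=A'U$. Hence the $\lambda$-adic valuations of the $j$-th elementary divisors of $A$ and $A_0$ differ by at most $e$. Their $\ell$-adic valuations are integers, so these differ by at most $\lfloor e/(\ell-1)\rfloor=v_\ell(\mu(e))$. By \ref{upto}, this proves \eqref{goal}.

\emph{Step 4: a small complex over the singular cones.}
Put $d=d_p$, and let $\Theta$ be the subfan of cones of dimension $\le d$. By Lemma \ref{reduce}, the torsion subgroups of $\Tor_p^R(K,\Z)$ and $W_p$ are those of $\HH_p(\cK_\Theta)$ and $\HH_p(\cG_\Theta)$. The ranks were compared in Step 1. So it is enough to prove that
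\begin{equation}\label{goal2}
\cK|_\Theta\sim_{\nu(d)}\cG|_\Theta
\end{equation}
in the homotopy category of complexes of sheaves on $\Theta$. For $d=0$ the two complexes are equal. Assume $d\ge1$, and restrict all sheaves to $\Theta$.

Fix a weight $i$, and let $\cZ^s$ be the sheaf of cycles of polynomial degree $s$ in the resolution \eqref{strand}. These sheaves have free stalks, $\cZ^0=\cW^i$, and there are exact sequences
\begin{equation}\label{cyc}
0\to\cZ^s\to\La^{i-s}M\otimes\cS^s\to\cZ^{s+1}\to0 .
\end{equation}
The middle terms are sums of sheaves $\Z_{\ge\tau}$. Lemma \ref{ext} and dimension shifting give
\[
\Ext^1(\cZ^{s+1},\cZ^s)\cong\Ext^{s+1}(\cZ^{s+1},\cW^i)=0\qquad\text{for }s\ge d .
\]
So \eqref{cyc} splits for $s\ge d$. Therefore $\cG$ is the direct sum of a contractible complex and of a subcomplex $\cV$ lying in polynomial degrees $0,\dots,d$. Explicitly, $\cV$ consists of all terms of polynomial degree $<d$ and of the cycles of polynomial degree $d$. We obtain an inclusion $\iota\colon\cV\to\cC$, a projection $\pi\colon\cC\to\cV$ and a homotopy $\eta$, all preserving the weight, such that
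\[
\pi\iota=1,\qquad\iota\pi-1=\partial_0\eta+\eta\partial_0,\qquad\eta\iota=0,\quad\pi\eta=0,\quad\eta^2=0 .
\]

Put $\varepsilon=\partial-\partial_0$. It raises the weight, so $\eta\varepsilon$ is nilpotent. Define
\[
\iota'=\sum_{j\ge0}(\eta\varepsilon)^j\iota,\qquad\partial'=\partial_0+\pi\varepsilon\iota' .
\]
The homological perturbation lemma (see \cite{cra}) states that $\partial'$ is a differential on $\cV$ and that $\iota'\colon(\cV,\partial')\to\cK$ is a homotopy equivalence.

\emph{Step 5: clearing denominators.}
Let $\Phi=\pi\circ\ch\circ\,\iota'$. It satisfies $\Phi\partial'=\partial_0\Phi$. The maps $\pi$ and $\iota'$ are integral, and $\iota'-\iota$ raises the weight. So $\Phi=1+\sum\Phi_r$ is an admissible endomorphism of $\cV\otimes\Q$, in the sense of Step 1.

The component $\Phi_r$ raises the polynomial degree by $r$, and thus vanishes for $r>d$. Both differentials raise the polynomial degree by at least one, and thus $\Phi_d\partial'=0=\partial_0\Phi_d$. It follows that
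\[
\Psi=1+\Phi_1+\dots+\Phi_{d-1}
\]
is still an isomorphism of complexes $(\cV,\partial')\otimes\Q\to(\cV,\partial_0)\otimes\Q$.

The map $\mu(d-1)\Psi$ is integral. The inverse $\Psi^{-1}$ is admissible, and its components vanish for $r>d$, so $\mu(d)\Psi^{-1}$ is integral. Moreover $\Psi^{-1}=\sum_j(1-\Psi)^j$, so its denominators involve only the primes dividing $\mu(d-1)$, that is, the primes $\ell\le d$. Hence
\[
\mu(d-1)\,\Psi\qquad\text{and}\qquad\frac{\nu(d)}{\mu(d-1)}\,\Psi^{-1}
\]
are integral morphisms of complexes. Their composites are multiplication by $\nu(d)$, which proves \eqref{goal2}.
\end{proof}

\begin{oss}
For $p=0$ the two groups are $K_0(X)$ and the Chow ring $CH^*(X)=\Z[S_\Delta]/(\theta_1,\dots,\theta_n)$; see \cite{mer} and \cite{bri}. So $K_0(X)\sim_{\mu(n-2)}CH^*(X)$, and these two groups are isomorphic after inverting $d_0!$.
\end{oss}

\subsection{The rows $q>0$}

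\begin{cor}
For every smooth toric variety and all $p,q\ge0$,
\[
\Tor_p^{RT}(K^T_q(X),\Z)\ \sim_c\ \bigoplus_{i=p}^nH^{i-p}\bigl(\Delta,\cW^i\otimes K_q(k)\bigr)
\]
holds both for $c=\mu(n-p-1)$ and for $c=\nu(d_0)$. If $d_0\le1$, this is an isomorphism on the whole page.
\end{cor}

\begin{proof}
The group $K$ is torsion free. By the universal coefficient theorem, the left hand side is
\[
E^2_{p,0}\otimes K_q(k)\ \oplus\ \Tor_1^\Z(E^2_{p-1,0},K_q(k)).
\]
The right hand side is obtained from $W_p$ and $W_{p-1}$ in the same way. Apply Theorem \ref{main} in the columns $p$ and $p-1$.
\end{proof}

\subsection{The bounds cannot be improved}
We first show that the coefficient sheaves are needed, even when $d_0=1$.

\begin{exa}
Let $n=3$. Consider the fan with three maximal cones, generated by $\{a_1,a_2,b_3\}$, $\{a_1,b_2,a_3\}$ and $\{b_1,a_2,a_3\}$, in the following two cases:
\begin{itemize}
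\item[(1)] $a_i=e_i$ and $b_i=-e_i$;
\item[(2)] $a_1=e_1$, $a_2=e_2$, $a_3=-e_1-e_2$ and $b_i=e_3-a_i$.
\end{itemize}
Both fans are regular, and they have the same simplicial complex. In case (1) the ring $W_0=\Z[S_\Delta]/(\theta_j)$ has basis $1,y_{b_1},y_{b_2},y_{b_3}$. In case (2) it has basis $1,y_{b_1},y_{b_2},z,z^2$, where $z=y_{a_i}-y_{b_i}$ does not depend on $i$.

All defects are at most $1$. So $\Tor_1^R(K,\Z)$ is free and the higher Tor groups vanish. The alternating sum of their ranks is the rank of $K$, which is $3$. Hence $\Tor_1^R(K,\Z)$ is $\Z$ in case (1) and $\Z^2$ in case (2).
\end{exa}

For the constants we use algebraic lens spaces. Fix a prime $\ell$ and integers $d\ge1$, $r\ge0$. Let $N$ have basis $v_1,\dots,v_d,w_0,\dots,w_r$, and put
\[
v_0=\ell w_0-v_1-\dots-v_d .
\]
Let $\Lambda_{d,r}$ be the fan of the cones generated by the proper subsets of $\{v_0,\dots,v_d\}$. It is regular, because any $d$ of the $v_i$ form a basis of $N$ together with the $w_j$.

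\begin{lemma}\label{lens}
For the fan $\Lambda_{d,r}$, the torsion subgroup of $\Tor_r^R(K,\Z)$ has exponent $\ell^{1+\lfloor(d-1)/(\ell-1)\rfloor}$, while that of $W_r$ has exponent $\ell$.
\end{lemma}

\begin{proof}
Here $K=\Z[x_0^{\pm1},\dots,x_d^{\pm1}]/\prod(x_i-1)$. The dual basis of $M$ acts by $x_1/x_0,\dots,x_d/x_0$, by $x_0^\ell$, and $r$ times by $1$. The elements $x_i/x_0-1$ form a regular sequence in the Laurent ring, and $\prod(x_i-1)$ is not a zero divisor modulo them. So their Koszul complex on $K$ is a resolution of $B=\Z[y]/(y^{d+1})$, where $y=x_0-1$. The same argument applies to $\Z[S_\Delta]$ and the linear forms $y_i-y_0$. We get
\begin{align*}
\Tor_*^R(K,\Z)&=H_*\bigl(B\xrightarrow{(1+y)^\ell-1}B\bigr)\otimes\La\Z^r,\\
W_*&=H_*\bigl(B\xrightarrow{\ \ell y\ }B\bigr)\otimes\La\Z^r .
\end{align*}
The kernels of the two maps are free. So the torsion in degree $r$ is that of the cokernels. The second cokernel is $\Z\oplus(\Z/\ell)^d$. The first is $\Z\oplus\Z[\zeta]/(\zeta-1)^d$, where $\zeta$ is a primitive $\ell$-th root of unity. Since $(\ell)=(\zeta-1)^{\ell-1}$, its torsion has exponent $\ell^{\lceil d/(\ell-1)\rceil}$, as claimed.
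\end{proof}

\begin{pro}\label{sharp}
Fix $n$ and $p$. If \eqref{formula} holds for all smooth toric varieties of dimension $n$, then $\mu(n-p-2)$ divides $c$.
\end{pro}

\begin{proof}
We may assume $n-p-2>0$. For every prime $\ell$, apply Lemma \ref{lens} and \ref{upto} to the fan $\Lambda_{n-p-1,\,p}$.
\end{proof}

\begin{pro}\label{sharp2}
Fix $d\ge1$ and $p\ge0$. If \eqref{formula} holds for all regular fans that satisfy \textup{B1} and have $d_0=d_p=d$, then $\mu(d-1)$ divides $c$. In particular every prime $\ell\le d$ divides $c$.
\end{pro}

\begin{proof}
Fix $\ell$, and start from the lattice of $\Lambda_{d,p}$. Consider the cones generated by $d$ of the $v_i$ and by $\epsilon_0w_0,\dots,\epsilon_pw_p$, with arbitrary signs $\epsilon_j$. They are the maximal cones of a complete regular fan, that of a $(\mathbb P^1)^{p+1}$-bundle over $\mathbb P^d$. Let $\varphi\ge0$ be the function which is linear on these cones, with $\varphi(v_i)=0$ and $\varphi(\pm w_j)=1$. Its zero set is $|\Lambda_{d,p}|$.

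Add a basis vector $u$ to the lattice, so that $n=d+p+2$. Let $\Delta_+$ be the regular fan whose maximal cones are generated by $d$ of the $v_i$, by the vectors $\epsilon_jw_j+u$, and by $u$. Its support is the region on and above the graph of $\varphi$. Let $\Delta_-$ be its image under $u\mapsto-u$. The two supports meet exactly along the common subfan $\Lambda=\Lambda_{d,p+1}$. So $\Delta=\Delta_+\cup\Delta_-$ is a regular fan, and it satisfies B1.

The supports of $\Delta_\pm$ are homeomorphic to half-spaces, so all defects in these two fans are $\le0$. A cone outside $\Lambda$ has the same link in $\Delta$ as in the fan $\Delta_\pm$ containing it. A maximal cone of $\Lambda$ has a disconnected link in $\Delta$, so its defect is $n-d-1=p+1$. Hence $d_0=d_p=d$.

Let $\cF$ be $\cK$ or $\cG$. By Lemma \ref{reduce}, $\HH_a(\Delta_\pm,\cF)$ is zero for $a>0$ and free for $a=0$. The Mayer--Vietoris sequence gives
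\[
0\to\HH_{p+1}(\Lambda,\cF)\to\HH_p(\Delta,\cF)\to\HH_p(\Delta_+,\cF)\oplus\HH_p(\Delta_-,\cF).
\]
Thus the first two groups have the same torsion. By Lemma \ref{lens}, the number $\ell^{\lfloor(d-1)/(\ell-1)\rfloor}$ divides $c$.
\end{proof}

\section{The $RT$-module $K_0^T(X)$ under conditions B1 and B2}

\subsection{Syzygy modules and cancellation}
Let $G=\Z^b\oplus\Z/a_1\oplus\dots\oplus\Z/a_t$, with $1<a_1\mid\dots\mid a_t$. Regard $G$ as an $R$-module killed by $I$. Resolve each summand $\Z$ by the Koszul complex of $\chi_1-1,\dots,\chi_n-1$, and each summand $\Z/a_i$ by that of $a_i,\chi_1-1,\dots,\chi_n-1$. Call the resulting free resolution $P(G)$, and put
\[
\Omega^m(G)=\coker\bigl(P(G)_{m+1}\to P(G)_m\bigr).
\]
For instance, $\Omega^1(\Z)=I$ and $\Omega^n(\Z)=R$. For $j\ge0$, the module $\Omega^{j+1}(G)$ has rank $\binom{n-1}jb+\binom njt$. It is free at every prime not containing $I$, since $P(G)$ is split exact there.

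We use two facts from commutative algebra. The first is Swan's theorem that finite projective modules over $R$ are free (\cite{swa}). The second is due to Stafford (\cite{sta}); we quote it in the form given by De Stefani, Polstra and Yao.

\begin{pro}[\cite{dpy}]\label{cancel}
Let $Y$ and $Y'$ be finite modules over a commutative noetherian ring $A$. Assume that for every prime $\mathfrak p$ the module $Y_{\mathfrak p}$ has a free summand of rank at least $\dim(A/\mathfrak p)+1$. If $Y\oplus A^m\cong Y'\oplus A^m$ for some $m$, then $Y\cong Y'$.
\end{pro}

\subsection{$K_0^T(X)$ and the reduced cohomology of $S_\Delta$}
Put $G_j=\HR^j(S_\Delta,\Z)$. Let $b_j$ be its rank, and let $t_j$ be the least number of generators of its torsion subgroup.

\begin{teo}\label{module}
Assume \textup{B1} and \textup{B2}. Then there is an isomorphism of $RT$-modules
\[
K_0^T(X)\cong RT^{\,r}\oplus\bigoplus_{j=0}^{n-2}\Omega^{j+1}(G_j),\qquad
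r=f_n-\sum_{j=0}^{n-2}\Bigl(\tbinom{n-1}jb_j+\tbinom njt_j\Bigr).
\]
\end{teo}

\begin{proof}
Put $E=\bigoplus_{j=0}^{n-2}\Omega^{j+1}(G_j)$, so that $r$ is the rank of $K$ minus the rank of $E$. Since $S_\Delta$ lies in the sphere $S^{n-1}$, Alexander duality shows that $G_{n-1}$ is $0$ or $\Z$.

\emph{Step 1: a stable isomorphism.}
Apply Lemma \ref{reduce} with $\Theta=\{0\}$ and $p=0$. We get an exact triangle $L_0\to K\to Q$, where $Q$ is a bounded complex of finite free $R$-modules in degrees $\le0$.

The ring $R$ acts on $L_0$ through $\Z$, so $L_0$ is quasi-isomorphic to the sum of its homology groups. We may therefore replace it by the sum $P$ of the resolutions $P(G_j)$, shifted so that $P(G_j)_{j+1}$ lies in degree $0$. Then $K$ is quasi-isomorphic to a bounded complex $F$, with terms $F_a=P_a\oplus Q_a$, which contains $P$ as a subcomplex. Since $F_1=P_1$,
\[
\coker(F_1\to F_0)=E\oplus R^{\,b_{n-1}}\oplus Q_0 .
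\]
This module is an extension of the image of $F_0\to F_{-1}$ by $H_0(F)=K$. The image is stably free, because $F$ is exact in negative degrees. Comparing ranks, we find
\begin{equation}\label{stable}
K\oplus R^m\cong E\oplus R^{\,r+m}\qquad\text{for large }m .
\end{equation}
If $E=0$, for instance if $n=1$, we conclude by Swan's theorem. From now on let $n\ge2$, and let $\gamma=b_0+1$ be the number of components of $S_\Delta$.

\emph{Step 2: the case $G_1=\dots=G_{n-2}=0$.}
Here $E=I^{\oplus(\gamma-1)}$. Let $K^{(1)},\dots,K^{(\gamma)}$ be the modules of sections of $\cA$ over the subfans given by the components. By Step 1 they are projective. Restriction to a maximal cone gives a splitting $K^{(a)}=R\cdot1\oplus Y^{(a)}$, where $Y^{(a)}$ is free and maps to zero in $\cA_0=\Z$. The module $K$ consists of the tuples in $\prod K^{(a)}$ whose entries have the same image in $\Z$. Hence $K\cong R\oplus I^{\oplus(\gamma-1)}\oplus\bigoplus Y^{(a)}$, as required.

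\emph{Step 3: a lower bound for $r$.}
Let $(h_0,\dots,h_n)$ be the $h$-vector of $S_\Delta$. Thus $h_0=1$, $h_1=f_1-n$ and $\sum h_i=f_n$. Let $\beta_j$ be the reduced Betti numbers of $S_\Delta$ over $\Z/\ell$. Conditions B1 and B2 make $S_\Delta$ a Buchsbaum complex. For such complexes Novik and Swartz (\cite{ns}), building on Schenzel's formula (\cite{sch}), proved that
\[
h_i\ge\binom ni\sum_{j=0}^{i-1}(-1)^{i-1-j}\beta_j\qquad(0\le i\le n).
\]
In our situation this also follows from Lemma \ref{reduce}(i). Indeed, the part of weight $i$ of $(C/\ell C,\partial_0)$ has Euler characteristic $h_i$. Its homology has dimension $\binom ni\beta_{i-a-1}$ in each degree $a>0$, and dimension at least $\binom ni\beta_{i-1}$ in degree $0$.

We have $\beta_j=b_j+t_j(\ell)+t_{j+1}(\ell)$, where $t_j(\ell)$ is the number of cyclic summands in the $\ell$-primary part of $G_j$. Also $t_0=t_1=t_{n-1}=t_n=0$. For each $i$, choose $\ell$ with $t_i(\ell)=t_i$. The alternating sum telescopes, and we get
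\[
g_i:=h_i-\binom ni\Bigl(t_i+\sum_{j=0}^{i-1}(-1)^{i-1-j}b_j\Bigr)\ge0 .
\]
Since $\sum_{i>j}(-1)^{i-1-j}\binom ni=\binom{n-1}j$, the sum of the $g_i$ is $r-b_{n-1}$. Therefore
\begin{equation}\label{lower}
r\ge g_0+g_1=1+f_1-n\gamma .
\end{equation}

\emph{Step 4: cancellation.}
Suppose that $G_j\ne0$ for some $1\le j\le n-2$. Every component of $S_\Delta$ has at least $n$ vertices. A component with at most $n+1$ vertices is a union of facets of an $n$-simplex. It is then a cone or an $(n-1)$-sphere, and contributes nothing to $G_j$. So some component has at least $n+2$ vertices, and \eqref{lower} gives $r\ge3$. Moreover $E$ has rank at least $n-1$.

Put $Y=E\oplus R^r$, and let $\mathfrak p$ be a prime of $R$. If $\mathfrak p\not\supset I$, then $Y_{\mathfrak p}$ is free of rank at least $n+2=\dim R+1$. If $\mathfrak p\supset I$, then $\dim(R/\mathfrak p)\le1$, and $Y_{\mathfrak p}$ has a free summand of rank $3$. So Proposition \ref{cancel} applies to \eqref{stable}, and $K\cong Y$.
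\end{proof}

\begin{cor}\label{K0}
Assume \textup{B1} and \textup{B2}. For every $RT$-module $Y$ and every $p>0$,
\[
\Tor_p^{RT}(K_0^T(X),Y)\cong\bigoplus_{j=0}^{n-2}\Tor^{RT}_{p+j+1}(G_j,Y).
\]
Moreover
\[
K_0(X)\cong\Z^{\,s}\oplus\bigoplus_{j=0}^{n-2}G_j^{\oplus\binom n{j+1}},\qquad s=f_n-\sum_{j=0}^{n-2}\tbinom{n-1}jb_j .
\]
\end{cor}

\begin{proof}
The first formula follows by dimension shifting. For the second, we have $K_0(X)=K\otimes_R\Z$. Tensoring the Koszul complexes with $\Z$ gives
\[
\Omega^{j+1}(G_j)\otimes_R\Z\cong G_j^{\oplus\binom n{j+1}}\oplus\Z^{\binom njt_j}.\qedhere
\]
\end{proof}

\begin{oss}
Under B1 and B2, the group $K_0(X)$ is thus torsion free if and only if the cohomology of $S_\Delta$ is. This can fail. The six-vertex real projective plane is a subcomplex of the fan of $\mathbb P^5$, and its regular neighbourhood in the second barycentric subdivision is a regular fan satisfying B1 and B2, with $G_2=\Z/2$. So the summand $\Tor_1^\Z(K_0(X),K_q(k))$ of $E^2_{1q}$, which is discarded in \cite[\S4.2.1]{bag}, has to be kept. Corollary \ref{K0} computes it.
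\end{oss}

\begin{thebibliography}{99}

\bibitem{ada} J.~F. Adams, \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 189--199.

\bibitem{ayz} A. Ayzenberg, \emph{Locally standard torus actions and sheaves over Buchsbaum posets}, arXiv:1501.04768.

\bibitem{bag} S. Baggio, \emph{Equivariant K-theory of smooth toric varieties}, Tohoku Math. J. \textbf{59} (2007), 203--231. Our references are to the preprint, arXiv:math/0410378.

\bibitem{bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{cra} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{dpy} A. De Stefani, T. Polstra and Y. Yao, \emph{Generalizing Serre's Splitting Theorem and Bass's Cancellation Theorem via free-basic elements}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1608.08591.

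\bibitem{fra} M. Franz, \emph{On the integral cohomology of smooth toric varieties}, arXiv:math/0308253.

\bibitem{goto} S. Goto, \emph{Maximal Buchsbaum modules over regular local rings and a structure theorem for generalized Cohen--Macaulay modules}, Adv. Stud. Pure Math. \textbf{11} (1987), 39--64.

\bibitem{gub} J. Gubeladze, \emph{K-theory of toric varieties revisited}, arXiv:1207.2225.

\bibitem{hw} C. Haesemeyer and C. Weibel, \emph{K-theory of matroids and monoid schemes}, arXiv:2609.19497.

\bibitem{mer} A.~S. Merkurjev, \emph{Comparison of the equivariant and the standard K-theory of algebraic varieties}, St. Petersburg Math. J. \textbf{9} (1998), 815--850.

\bibitem{mns} E. Miller, I. Novik and E. Swartz, \emph{Face rings of simplicial complexes with singularities}, arXiv:1001.2812.

\bibitem{ns} I. Novik and E. Swartz, \emph{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. \textbf{222} (2009), 2059--2084.

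\bibitem{sch} P. Schenzel, \emph{On the number of faces of simplicial complexes and the purity of Frobenius}, Math. Z. \textbf{178} (1981), 125--142.

\bibitem{sta} J.~T. Stafford, \emph{Generating modules efficiently: algebraic K-theory for noncommutative Noetherian rings}, J. Algebra \textbf{69} (1981), 312--346.

\bibitem{swa} R.~G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.

\bibitem{vevi} G. Vezzosi and A. Vistoli, \emph{Higher algebraic K-theory for actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

\end{thebibliography}

\end{document}
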